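# COMPLETE COMPLEX SUBMANIFOLDS OF ONE TOPOLOGICAL TYPE FILLING THE BALL OF $\mathbb C^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Globevnik found a holomorphic function on the unit ball $\mathbb B_N$ whose real part is unbounded along each path of finite length to the boundary, so that its level sets are complete. We prove this theorem with the topology of every level set determined, in every codimension. For $1\le k<N$ we construct a holomorphic submersion of $\mathbb B_N$ onto $\mathbb C^{N-k}$ under which each such path has dense image, and all of whose fibres are homeomorphic to the one-ended infinite connected sum of copies of $S^k\times S^k$. The fibres are diffeomorphic to it unless $k=2$, when this is impossible. This gives a positive answer to a question of Alarcón and Forstnerič on complete foliations with leaves of prescribed nontrivial topology.

## 1. Introduction and the main result

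Let $\mathbb B_N$ be the open unit ball of $\mathbb C^N$, $N\ge2$. A path defined on $[0,1)$ is *divergent* if it eventually leaves every compact set, and a submanifold is *complete* if its divergent paths have infinite length.

P. Yang [Y] raised the problem of finding bounded complete complex submanifolds of $\mathbb C^N$. Globevnik [G1] solved it in all dimensions by constructing a holomorphic function on $\mathbb B_N$ whose real part is unbounded on each divergent path of finite length. He later extended this to pseudoconvex domains [G2]. Alarcón [A1] obtained nonsingular foliations by complete leaves, and Charpentier and Kosiński [CK] made the images of the paths dense. Alarcón and Forstnerič [AF2] did both for submersions from Stein manifolds. See [A2] for a survey.

These constructions say nothing about the topology of the level sets, not even whether they are connected. For a single submanifold there is partial control [AGL], and full control for curves in $\mathbb B_2$ [AG]. The result closest to ours is that of Alarcón and Forstnerič [AF1], who foliated $\mathbb B_N$ by complete discs. Their discs are components of the fibres of a submersion. They asked whether there is a comparable result with leaves of prescribed nontrivial topology. We give one for leaves of every dimension, and our leaves are entire fibres.

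**DEFINITION 1.1.** *$\Sigma_k$ is the connected sum of $\mathbb R^{2k}$ with infinitely many copies of $S^k\times S^k$, one at each of the points $(n,0,\dots,0)$, $n\in\mathbb N$.*

Thus $\Sigma_k$ is $(k-1)$-connected, and $\Sigma_1$ is the orientable surface of infinite genus with one end.

**THEOREM 1.1.** *Let $1\le k<N$. There is a holomorphic submersion $f$ of $\mathbb B_N$ onto $\mathbb C^{N-k}$ such that*

*(i) every divergent path of finite length in $\mathbb B_N$ has dense image under $f$;*

*(ii) every fibre of $f$ is homeomorphic to $\Sigma_k$, and diffeomorphic to $\Sigma_k$ if $k\ne2$.*

*Such maps are dense among all holomorphic submersions $\mathbb B_N\to\mathbb C^{N-k}$.*

For $k=N-1$, part (i) contains the main theorem of [G1].

**COROLLARY 1.2.** *For $1\le k<N$ the ball $\mathbb B_N$ has a nonsingular holomorphic foliation with leaf space $\mathbb C^{N-k}$, all of whose leaves are complete closed submanifolds homeomorphic to $\Sigma_k$.*

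**Proof.** The fibres of $f$ are connected by (ii), so they are the leaves of a foliation. By (i), none of them contains a divergent path of finite length. ∎

**Remark.** The exception in (ii) is necessary. Unlike $\Sigma_2$, a Stein surface contains no homologically nontrivial smoothly embedded sphere of self-intersection zero [LM].

## 2. Outline of the proof of Theorem 1.1

Let $X$ be a connected Stein manifold of dimension $N$ with a Riemannian metric, and put $q=N-k$. The set $\mathcal S$ of holomorphic submersions $X\to\mathbb C^q$ is a $G_\delta$ in $\mathcal O(X)^q$, hence a Baire space. Assume that it is nonempty.

Let $E$ be the compact Milnor fibre of
$$p(w)=w_1^3+w_2^7+w_3^2+\dots+w_{k+1}^2 .$$
It is a $(k-1)$-connected $2k$-manifold with boundary whose intersection form is unimodular of rank $12$ [Mi, §§8–9]. The main step is the following.

**THEOREM 2.1.** *All $f$ in a residual subset of $\mathcal S$ have these properties.*

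*(A) Every divergent path of finite length in $X$ has dense image under $f$.*

*(B) For every $c\in\mathbb C^q$ and every compact $K\subset X$, the manifold $f^{-1}(c)\setminus K$ contains a smoothly embedded copy of $E$.*

*(C) For every $c\in\mathbb C^q$ and every compact $\mathcal O(X)$-convex set $K$, possibly empty, the pair $(X,f^{-1}(c)\setminus K)$ is $k$-connected.*

Property (A) comes from Globevnik's labyrinths, as in [AF2], and (B) is simple. Both are proved in Section 4.

Property (C) is a Lefschetz theorem which holds for all fibres at once and also near infinity. It occupies Sections 5–9. We must change a given submersion $f_0$ so that discs with boundary in a fibre can be deformed into that fibre. We find one function $h$ such that, for every fibre, the discs can be pushed into a hypersurface $\{h=t\}$, $|t|=1$, while their boundaries stay in the fibre and in $\{|h|\le1\}$. We then attach to the unit disc of the $h$-plane finitely many segments, each ending in a small disc. Over each of these we change $f_0$ so as to serve a small ball of values $c$.

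In Section 10 we show that (B) and (C) determine the fibres when $X=\mathbb B_N$.

## 3. Approximating submersions and moving solutions

Embed $X$ as a closed submanifold of $\mathbb C^M$. Write $\|z\|=\max_l|z_l|$ and $X(r)=X\cap\{\|z\|\le r\}$. Except in (A), lengths and gradients refer to the Euclidean metric of $\mathbb C^M$.

A *coframe* is a continuous field of surjective complex linear maps $T_xX\to\mathbb C^q$. The space of surjections $\mathbb C^N\to\mathbb C^q$ retracts onto a Stiefel manifold and is $2k$-connected.

**THEOREM 3.1** (Forstnerič [F, Theorem 2.5]). *Let $g$ be a holomorphic submersion to $\mathbb C^q$ near a compact $\mathcal O(X)$-convex set $L$. Suppose that over $L$ the coframe $dg$ is homotopic to the restriction of a coframe on $X$. Then $g$ is a uniform limit, on a neighbourhood of $L$, of maps in $\mathcal S$.*

In [F] the global coframe equals $dg$ near $L$. Our form follows by extending the homotopy and enlarging $L$ slightly.

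**PROPOSITION 3.2.** *Let $W\subset\mathbb C^M$ be a closed complex submanifold and $\sigma:T\to W$ a continuous map of a compact metric space. Let $\Phi_y$, $y\in T$, be a continuous family of holomorphic maps to $\mathbb C^n$, defined on balls in $W$ of a fixed radius about $\sigma(y)$. Assume that $\Phi_y$ vanishes and is a submersion at $\sigma(y)$.*

*If a continuous family $\tilde\Phi_y$ of holomorphic maps is sufficiently close to $\Phi_y$, then there is a continuous $\tilde\sigma$, as close to $\sigma$ as desired, with $\tilde\Phi_y(\tilde\sigma(y))=0$. Any two solutions close enough to $\sigma$ are joined by a small homotopy of solutions, uniformly in $\tilde\Phi$.*

**Proof.** By the implicit function theorem, the zero set of $\tilde\Phi_y$ near $\sigma(y)$ is a graph over a ball of fixed radius in $\ker d\Phi_y$. The graph depends continuously on $y$ and $\tilde\Phi$. Let $\tilde\sigma(y)$ be the point over the centre, and join two solutions over a segment. ∎

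We refer to this as *moving* $\sigma$.

## 4. Properties (A) and (B)

Let $f_0\in\mathcal S$. We use the labyrinths of [G1] and [AGL] in the form [AF2, Lemma 2.1]. Given $r,\ell>0$, there is a compact set $\Gamma\subset\{r<|z|<r+1\}$ such that $\Gamma\cup\{|z|\le r\}$ is polynomially convex, and each path that crosses this shell and misses $\Gamma$ has length at least $\ell$.

Fix $n\in\mathbb N$ and an open ball $O\subset\mathbb C^q$ with centre $c$. Consider the maps $f\in\mathcal S$ for which there is a compact set $\Lambda\subset f^{-1}(O)$ meeting every divergent path of length less than $n$ that starts in $X(n)$. They form an open set.

This set is dense. Take $r$ and then $\ell$ large, and put $\Lambda=\Gamma\cap X$. Apply Theorem 3.1 to the map equal to $f_0$ near $X\cap\{|z|\le r\}$ and to $c+\varepsilon f_0$ near $\Lambda$, with $\varepsilon>0$ small. Intersecting over $n$ and a countable base of balls $O$ gives (A).

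For (B), let $a\ge n$ be large. Take a small closed ball $B_0\subset\mathbb C^M$, centred at a point of $X$ and disjoint from $\{\|z\|\le a\}$. Choose coordinates $w$ on $X$ near $X\cap B_0$, centred at that point. For small $\varepsilon\neq0$, the zero set of
$$\Phi=(p(w)-\varepsilon,\,w_{k+2},\dots,w_N)$$
is cut out transversally, and its part $E'$ in $B_0$ contains a copy of $E$ in its interior.

The union of two disjoint compact convex sets is polynomially convex, so $X(a)\cup E'$ is $\mathcal O(X)$-convex by the Oka–Weil theorem. Any two coframes over $E'$ are homotopic, since $E'$ lies in a manifold of real dimension $2k$. So Theorem 3.1 applies to the map equal to $f_0$ near $X(a)$ and to $A\Phi$ near $E'$.

If $A$ is large, each fibre of this map over $\{|c|\le n\}$ contains a copy of $E$ outside $X(n)$. This persists under small perturbations. It therefore holds on an open dense subset of $\mathcal S$, and (B) follows.

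## 5. Steep functions

Put $S(r)=\{r\le\|z\|\le r+1\}$. A holomorphic function $h$ is *$(R,\lambda)$-steep on $W\cap S(r)$* if $|d(h|_W)|\ge\lambda$ at all points of $W\cap S(r)$ where $|h|\le R$.

The next lemma is an elementary transversality estimate in the spirit of Donaldson [D].

**LEMMA 5.1.** *Let $W\subset\mathbb C^M$ be a closed complex submanifold of pure dimension $p+d$, where $p\ge0$ and $d\ge1$. Let $g:W\to\mathbb C^p$ be a holomorphic submersion, let $h_0\in\mathcal O(W)$, and let $a,R,\lambda,\varepsilon>0$. There is a polynomial $P$, with $|P|<\varepsilon$ on $\{\|z\|\le a\}$, such that $h=h_0+P$ satisfies:*

*(i) for each fibre $F$ of $g$ there is a $\nu\in\{1,\dots,p+1\}$ such that $h$ is $(R,\lambda)$-steep on $F\cap S(a+3\nu-2)$;*

*(ii) $h$ is $(R,\lambda)$-steep on $W\cap S(a+3p+4)$.*

**Proof.** Put $n=p+1$ and $a'=a+\frac12$. Let
$$P(z)=\sum_{l=1}^M(z_l/a')^m\pi_l(z),$$
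where $\pi=(\pi_l)$ is uniformly distributed in the unit ball of the space of $M$-tuples of polynomials of degree at most $2n-1$. For large $m$ we have $|P|<\varepsilon$ on $\{\|z\|\le a\}$. We show that the probability that (i) fails tends to zero as $m\to\infty$. Constants $C$ will not depend on $m$.

Put $w(x)=(\|x\|/a')^m$ and $\delta=(a'/(a+1))^m$, so that $w\ge1/\delta$ on the shells. Let
$$J_x(\pi)=w(x)^{-1}\bigl(P(x),\,dP_x|_{\ker dg_x}\bigr).$$
Let $T$ be the set of $n$-tuples $(x_\nu)$ with $x_\nu\in W\cap S(a+3\nu-2)$ and $g(x_1)=\dots=g(x_n)$. It is a compact subset of a complex manifold of dimension $p+nd$. So it has a $\delta$-net with at most $C\delta^{-2(p+nd)}$ points.

If (i) fails, there is a tuple in $T$ with $|J_{x_\nu}(\pi)|\le C\delta$ for all $\nu$. The derivatives of $P$ of order at most two are bounded by $Cm^2w$, and $w$ changes by a bounded factor over distance $\delta$. Hence some tuple of the net satisfies
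$$|J_{x_\nu}(\pi)|\le Cm^2\delta\qquad(1\le\nu\le n).\tag{5.1}$$

For a fixed tuple, the linear map $\pi\mapsto(J_{x_\nu}(\pi))_\nu$ is onto a space of dimension $n(d+1)$, and it has a right inverse of norm at most $Cm$. Indeed, the $x_\nu$ are at mutual distances at least $1$, so the $1$-jets of the $\pi_l$ at these points can be prescribed with uniform bounds. At $x_\nu$ we use one index $l$ with $|x_{\nu,l}|=\|x_\nu\|$ and give the other $\pi_l$ the zero jet.

Thus (5.1) has probability at most $(Cm^3\delta)^{2n(d+1)}$. Summing over the net, (i) fails with probability at most $Cm^C\delta^{2(n-p)}=Cm^C\delta^2$, which tends to zero. The same estimate with $p=0$ and one shell applies to (ii). ∎

## 6. Pushing discs and spheres into a level set

We now adapt the Morse theoretic proof of the Lefschetz theorem by Andreotti and Frankel [AFr]. Steepness will prevent trajectories from escaping.

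For $|t|=1$ let $u_t(\zeta)=\Re\frac{t+\zeta}{t-\zeta}$. Let $D^j$ be the closed unit ball of $\mathbb R^j$.

**LEMMA 6.1.** *For each $R\ge1$ there is a $\lambda(R)$ with the following property. Let $W\subset\mathbb C^M$ be a closed complex submanifold of pure dimension $d$. Let $h\in\mathcal O(W)$ be $(R+2,\lambda(R))$-steep on $W\cap S(r)$, and let $t$, $|t|\le1$, be a regular value of $h$.*

*(i) Let $j<d$. Every map $D^j\to W\cap\{\|z\|<r,\ |h|<R\}$ with boundary in $h^{-1}(t)$ is homotopic in $W$, relative to the boundary, to a map into $h^{-1}(t)$.*

*(ii) Let $j\le d$, $|t|=1$ and $A\ge1$. Let $\varphi$ be smooth and strictly plurisubharmonic on $W$, with $|\varphi|<1$ and $|d\varphi|<1$ where $\|z\|\le r+1$. Every map*
$$S^{j-1}\to W\cap\{\|z\|<r,\ |h|<1,\ u_t(h)+\varphi>A\}$$
*is homotopic in $W\cap\{\|z\|<r+2\}$ to a map into $h^{-1}(t)$. Before the final time, each point of the homotopy satisfies $|h|<1$, and also $u_t(h)+\varphi>A$ or $|h|>\frac12$.*

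**Proof.** In case (i) put $\Omega=\{0<|\zeta-t|<R+1\}$ and $u(\zeta)=|\zeta-t|^{-1}-(R+1)^{-1}$. Choose $A>0$ with $u(h)>A$ on the given disc, and let $\varphi$ be a sufficiently small positive multiple of $|z|^2$. In case (ii) let $\Omega$ be the unit disc and $u=u_t$.

In both cases $|\nabla u|\ge\kappa(1+u^2)$ on $\Omega$, where $\kappa>0$ depends only on $R$. Where $\|z\|\le r+1$ we have $|\varphi|<\min(A,1)$ and $|d\varphi|<1$. The function $\psi=u(h)+\varphi$ is strictly plurisubharmonic on $h^{-1}(\Omega)$. Adding a small generic linear function to $\varphi$ and increasing $A$ slightly, we may assume that $\psi$ is a Morse function.

If $\lambda(R)$ is large, then on $S(r)$
$$|\nabla\psi|\ge\kappa\lambda(R)(1+u(h)^2)-1\ge4(1+\psi^2).$$
So the part of a gradient trajectory in $S(r)$ has length at most $\int_{\mathbb R}\frac{d\psi}{4(1+\psi^2)}<1$. No trajectory can cross $S(r)$.

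Let $T$ be a large regular value of $\psi$. Consider an ascending trajectory starting in $\{\|z\|<r,\ \psi>A\}$. We claim that it stays in a compact subset of $h^{-1}(\Omega)$ as long as $\psi\le T$. Along it $u(h)$ lies between two positive constants, which settles case (i). In case (ii) put $v=(t+h)/(t-h)$. Since $t$ is a regular value, $|dv|\ge2$ where $|v|$ is large and $\|z\|\le r+1$. There $|dv/d\psi|\le2$ along the trajectory. So $v$ stays bounded, and the claim follows.

The trajectory therefore reaches $\{\psi=T\}$ or converges to a critical point. All indices are at most $d$, so the starting points of the second kind lie in countably many submanifolds of real dimension at most $d$. The given disc or sphere has dimension less than $d$. After a small perturbation away from $h^{-1}(t)$, its part in $\{\psi\le T\}$ misses them.

Let that part flow up to the level $T$, keeping the rest fixed. If $T$ is large, $h$ is now as close to $t$ as we wish. Since $t$ is regular, we finish by lifting the segments that join the values of $h$ to $t$. ∎

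## 7. Reduction to finitely many discs

There is a countable family of compact $\mathcal O(X)$-convex sets such that any compact $\mathcal O(X)$-convex set has arbitrarily small neighbourhoods in the family. For example, take the hulls of finite unions of closures of relatively compact sets from a countable base. It suffices to prove (C) for these sets, so we fix one $K$.

We prove by induction on $j\le k$ that, for $f$ in a residual set, all pairs $(X,f^{-1}(c)\setminus K)$ are $j$-connected. For $j=0$ this follows from (B).

Let $1\le j\le k$, and fix compact sets $C\subset X$ and $C'\subset C\setminus K$. Call $(f,c)$ *good* if every map
$$(D^j,S^{j-1})\to(C,\,f^{-1}(c)\cap C')$$
is homotopic in $X$, relative to the boundary, to a map into $f^{-1}(c)\setminus K$. Countably many choices of $C$ and $C'$ suffice. So the induction step reduces to the following statement.

**LEMMA 7.1.** *Let $f_0\in\mathcal S$, and suppose that all pairs $(X,f_0^{-1}(c)\setminus K)$ are $(j-1)$-connected. Then every neighbourhood of $f_0$ contains a nonempty open set of maps $f\in\mathcal S$ such that $(f,c)$ is good for all $c$.*

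Fix such an $f_0$ and a closed ball $Q\subset\mathbb C^q$ containing $f_0(C')$ in its interior. For $f$ near $f_0$, only the values $c\in Q$ matter.

A *$\delta$-filling* of a map $\alpha:D^j\to X$ in a set $F$ is a map $D^j\to F$ obtained from $\alpha$ by a homotopy in $X$ that keeps each boundary point at distance less than $\delta$ from its initial position.

**PROPOSITION 7.2.** *There are $\delta>0$ and compact sets $C_1\subset X$, $C_1'\subset X\setminus K$ with the following property. For each $c_0\in Q$ there is a finite family $\mathcal A(c_0)$ of maps*
$$(D^j,S^{j-1})\to(C_1,\,f_0^{-1}(c_0)\cap C_1')$$
*such that $(f,c)$ is good whenever $f\in\mathcal S$, $|f-f_0|<\delta$ on $C_1$, $|c-c_0|<\delta$, and each member of $\mathcal A(c_0)$ has a $\delta$-filling in $f^{-1}(c)\setminus K$.*

**Proof.** First fix $c_0$ and put $F=f_0^{-1}(c_0)$. Triangulate $X$ finely, with $F$ as a subcomplex. Choose finite subcomplexes $\Pi\subset\Xi$ such that $\Xi$ is a neighbourhood of $C$, and $\Pi\subset F\setminus K$ is a neighbourhood of $F\cap C'$ in $F$. By hypothesis, the inclusion of $\Xi$ is homotopic relative to $\Pi$ to a map $\iota$ taking the skeleton $\Xi^{j-1}$ into $F\setminus K$. Let $\mathcal A(c_0)$ consist of the restrictions of $\iota$ to the $j$-simplices.

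For $(f,c)$ near $(f_0,c_0)$, the fibre $f^{-1}(c)$ is a graph over $F$ near any given compact part of $F$. So there is a diffeomorphism $\Theta$ of $X$, close to the identity and fixing $K$, with
$$\Theta\iota(\Pi\cup\Xi^{j-1})\subset f^{-1}(c),\qquad \Theta(\Pi)\supset f^{-1}(c)\cap C',\qquad\Theta(\Xi)\supset C.$$

Suppose that each $\alpha\in\mathcal A(c_0)$ has a $\delta$-filling, with $\delta$ small. By Proposition 3.2, the boundaries of the filling and of $\Theta\alpha$ are joined by a small homotopy in $f^{-1}(c)\setminus K$. So each $\Theta\alpha$ deforms into $f^{-1}(c)\setminus K$ relative to its boundary. Hence $\Theta(\Pi\cup\Xi^j)$ deforms into this set relative to $\Theta(\Pi)$. Since $(\Xi,\Pi\cup\Xi^j)$ is $j$-connected, $(f,c)$ is good.

For $c_1$ near $c_0$, move the boundaries of the members of $\mathcal A(c_0)$ into $f_0^{-1}(c_1)$. The resulting family works at $c_1$ with $\delta/2$. Compactness of $Q$ now gives uniform $\delta$, $C_1$ and $C_1'$. ∎

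## 8. The discs of one fibre

Take any $a$ with $K\cup C_1\cup C_1'\subset\{\|z\|<a\}$, and put $b=a+3q+3$. Since $K$ is $\mathcal O(X)$-convex, there is a smooth strictly plurisubharmonic function $\rho$ on $X$ with $\rho<0$ on $K$ and $\rho>2$ on $C_1'$. Choose $\varepsilon>0$ so that $\varphi=\varepsilon\rho$ satisfies $|\varphi|<1$ and $|d\varphi|<1$ on $X(b)$.

Apply Lemma 5.1 to $f_0:X\to\mathbb C^q$, with $h_0=0$ and steepness $(4,\lambda(2))$. Take the resulting function $h$ so small on $X(a)$ that there $|h|<\frac12$ and $|u_t(h)-1|<\varepsilon/2$ for all $|t|=1$. Then
$$u_t(h)+\varphi<1+\varepsilon\ \text{ on }K,\qquad u_t(h)+\varphi>1+\varepsilon\ \text{ on }C_1'.\tag{8.1}$$
The function $h$ is fixed from now on.

Let $c_0\in Q$ and $F=f_0^{-1}(c_0)$. A holomorphic function has only countably many critical values. So we can choose $t$, $|t|=1$, which is a regular value of both $h$ and $h|_F$. Put $Y=h^{-1}(t)$. Then $Y$ misses $K$, and $f_0|_Y$ is a submersion along $Y\cap F$.

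Let $e_1=(1,0,\dots,0)\in\mathbb C^q$. A prime on a vector in $\mathbb C^q$ denotes its last $q-1$ components.

**LEMMA 8.1.** *There are a polynomial map $P:\mathbb C^M\to\mathbb C^q$ and $\omega\in\mathbb C\setminus\{0\}$ such that, with $g=f_0+P$ and $Z=Y\cap\{g'=c_0'\}$, the following hold.*

*(a) All maps $(f_0+sP)|_Y$, $0\le s\le1$, are submersions at each point of $Y\cap X(b)$ where one of them takes the value $c_0$.*

*(b) The map $g'|_Y$ is a submersion along $Z$, so $Z$ is a complex $k$-manifold. The points $c_0+\tau\omega e_1$, $0\le\tau\le2$, are regular values of $g|_Y$.*

*(c) Each $\alpha\in\mathcal A(c_0)$ is homotopic in $X$, relative to the boundary, to a map $\beta:D^j\to X\setminus K$ made of three concentric annuli and a central disc. Going inwards, and viewing each annulus as a family of spheres, the pieces are:*

1. *spheres in $F\cap\{\|z\|<b\}$, the last one in $Y$ and the others in $\{|h|<1\}$;*
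2. *spheres in $Y\cap\{\|z\|<b,\ f_0+sP=c_0\}$, with $s$ nondecreasing from $0$ to $1$;*
3. *spheres in $Z\cap\{g=c_0+\tau\omega e_1\}$, with $\tau$ going from $0$ to $2$ and back to $0$;*
4. *a disc in $Z\cap\{|g-c_0|<|\omega|\}$.*

**Proof.** We may assume that $c_0=0$. Apply Lemma 6.1(ii) on $F$ to the boundary of $\alpha$, with $A=1+\varepsilon$ and the shell given by Lemma 5.1(i). This gives piece 1, which misses $K$ by (8.1). Attach this annulus to $\alpha$. The resulting disc has boundary in $Y$, and Lemma 6.1(i), applied on $X$ with the shell $S(b+1)$, pushes it into $Y$.

We choose the components $P_q,\dots,P_1$ in this order. Suppose that $P_{l+1},\dots,P_q$ have been chosen so that
$$W_l=Y\cap\{g_{l+1}=\dots=g_q=0\}$$
is cut out transversally. Suppose also that the discs have been deformed into $W_l$, with boundaries in $\{f_{0,1}=\dots=f_{0,l}=0\}$ and close to their first positions in $Y$. This holds for $l=q$, with $W_q=Y$. Note that $\dim W_l=k+l-1$.

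Take $R>1$ with $|f_{0,l}|<R-1$ on the discs, and take $\lambda>\max(\lambda(R),2R)$. Lemma 5.1, with $p=0$, gives $P_l$ as small as we wish on a polydisc containing $X(b+1)$ and the discs in its interior, such that $g_l=f_{0,l}+P_l$ is $(2R+2,\lambda)$-steep on $W_l$ in a shell outside this polydisc. Add a small constant to $P_l$ so that $0$ is a regular value of $g_l|_{W_l}$. The function remains $(2R+1,\lambda)$-steep.

Move the boundaries within $W_l$ into $\{f_{0,1}=\dots=f_{0,l-1}=g_l=0\}$. If $l\ge2$, then $j<\dim W_l$, and Lemma 6.1(i) pushes the discs into $W_{l-1}$.

When $l=1$, the discs lie in $W_1=Z$ and satisfy $|g_1|<R$. They are piece 4. Choose $\omega$ with $|\omega|=R$ such that the segment $[0,2\omega]$ contains no critical value of $g_1|_Z$. This gives (b).

Lift this segment to $Z$, orthogonally to the level sets of $g_1$, starting from the boundaries of the discs. A lift has length at most $2R/\lambda<1$ inside the steep shell. It therefore stays in a compact set and exists over the whole segment. These lifts, traversed forwards and backwards, are piece 3.

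Finally, $P$ can be made arbitrarily small on $X(b+1)$. So (a) holds by compactness, and Proposition 3.2 gives piece 2. All movements of the boundaries within $Y$ were small, so $\beta$ is in the required homotopy class. ∎

Choose $b_0\ge b$ such that all the maps $\beta$ take values in $\{\|z\|<b_0\}$. In $Z$, choose compact smoothly bounded neighbourhoods $Z_1$ of $Z\cap X(b)\cap\{g=c_0\}$ and $Z_2$ of $Z_1\cup(Z\cap X(b_0))$. Let $U_1\subset U_2$ be the parts over $Z_1$ and $Z_2$ of a thin closed tubular neighbourhood of $Z$ in $X$. By (a) and (b) we can arrange that
$$(f_0+sP,h)\text{ is a submersion on }U_1\ \ (0\le s\le1),\qquad (g',h)\text{ is a submersion on }U_2.\tag{8.2}$$

## 9. Completion of the proof of Theorem 2.1

Keep $c_0$ fixed for the moment. Choose $t^*$ near $t$ so that the segment $I=[t,t^*]$ meets the closed unit disc only at $t$. Let $m$ be the midpoint of $I$. Choose $\eta>0$ so small that the discs $\{|\zeta|\le1+\eta\}$ and $\{|\zeta-t^*|\le2\eta\}$ are disjoint and miss $m$.

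Define continuous functions $\chi$ and $G$ on the union of $I$ and these two discs as follows.

- Both vanish on the first disc.
- On $[t,m]$ we have $G=0$, and $\chi$ increases from $0$ to $1$ after leaving the first disc.
- On $[m,t^*]$ and on the second disc, $\chi=1$.
- From $m$ to the point where $I$ enters the second disc, $G$ goes linearly from $0$ to $-2\omega$. On that disc $G(\zeta)=B(\zeta-t^*)$, where the constant $B$ is determined by continuity.

Thus $|B|=|\omega|/\eta$. On the preimage of this plane set under $h$, put
$$f^\flat=f_0+\chi(h)P+G(h)e_1 .$$

Let $V$ be a closed ball centred at $c_0$, let $2V$ be the concentric ball of twice the radius, and let $\Delta=\{|\zeta-t^*|\le\eta\}$. Define
$$\begin{aligned}L^0&=X(b)\cap\{|h|\le1\},\\ L^1&=X(b)\cap\{h\in[t,m],\ f^\flat\in2V\},\\ L^2&=X(b_0)\cap\{h\in[m,t^*]\cup\Delta,\ f^\flat\in2V\}.\end{aligned}$$

**LEMMA 9.1.** *If the radius of $V$ and $|t^*-t|$ are small enough, then:*

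*(a) $L^2\subset U_2$ and $L^1\cap L^2\subset U_1$;*

*(b) the maps $(f_0+sP,h)$, $0\le s\le 1$, are submersions on $L^1$, the map $(g,h)$ is a submersion on $L^2\cap h^{-1}(I)$, and $dg+Be_1\,dh$ is a coframe on $U_2$;*

*(c) for each $c\in V$, each $\alpha\in\mathcal A(c_0)$ has a $\delta/2$-filling in $\{f^\flat=c\}\cap(L^0\cup L^1\cup L^2)\setminus K$.*

**Proof.** Let the two quantities tend to zero, so that $\eta\to0$ and $|B|\to\infty$. The set $L^1$ accumulates only at the points described in Lemma 8.1(a). The set $L^2$ accumulates only on $Z\cap X(b_0)$, and $L^1\cap L^2$ only on $Z\cap X(b)\cap\{g=c_0\}$. The set $L^2\cap h^{-1}(I)$ accumulates only at points of $Z$ where $g=c_0+\tau\omega e_1$ with $0\le\tau\le2$. Now (a) and (b) follow from Lemma 8.1 and (8.2).

For (c) we move the four pieces of $\beta$.

On piece 1 solve $f_0=c$. On a final portion of this piece $(f_0,h)$ is a submersion, and there we also keep the value of $h$ at each point unchanged. The result lies in $L^0$.

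Insert a pause at the beginning of piece 2. We can then match the spheres of pieces 2 and 3 continuously with points $\zeta$ running from $t$ to $t^*$, so that $s=\chi(\zeta)$ on piece 2 and $\tau\omega=-G(\zeta)$ on piece 3. Solve
$$f_0+\chi(\zeta)P+G(\zeta)e_1=c,\qquad h=\zeta .$$

On piece 4 solve
$$g'=c',\qquad h-t^*+(g_1-c_1)/B=0.\tag{9.1}$$
This system is close to $g'=c_0'$, $h=t$. Its solution satisfies $|h-t^*|=\eta|g_1-c_1|/|\omega|<\eta$, and hence $f^\flat=c$.

In each case we have a small perturbation of a system of maximal rank satisfied by $\beta$, so Proposition 3.2 applies. At each junction the two adjacent spheres satisfy a common system; at the last junction it is (9.1). We join them by a small homotopy of solutions of that system. This gives the filling, and it depends continuously on $c$. ∎

**Proof of Lemma 7.1.** Cover $Q$ by finitely many balls $V_i$ of radius less than $\delta$ for which Lemma 9.1 holds. Mark the corresponding data with the index $i$. Choose the points $t_i^*$ so that the segments $I_i$ are disjoint outside the closed unit disc; if some of the $t_i$ coincide, use different directions. Then take a common small $\eta$.

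Extend each $\chi_i$ and $G_i$ by zero to the compact set
$$\{|\zeta|\le1+\eta\}\cup\bigcup_i\bigl(I_i\cup\{|\zeta-t_i^*|\le2\eta\}\bigr).$$
Its complement is connected. By Mergelyan's theorem, $\chi_i$ and $G_i$ can be approximated uniformly on it by polynomials $\tilde\chi_i$ and $\tilde G_i$. Put
$$f^\sharp=f_0+\sum_i\bigl(\tilde\chi_i(h)P_i+\tilde G_i(h)e_1\bigr),\qquad L=L^0\cup\bigcup_i(L_i^1\cup L_i^2).$$
Here $P_i$ is the polynomial map belonging to $V_i$. We check the hypotheses of Theorem 3.1.

*The set $L$ is $\mathcal O(X)$-convex.* Let $D$ be the union of the closed unit disc, the $I_i$ and the $\Delta_i$. If $x$ is in the hull of $L$, then $h(x)\in D$. Let $J$ be the disc among these that contains $h(x)$, or $J=\{h(x)\}$ if there is none.

Take a continuous $v:D\to[0,1]$ which is constant on each of the discs and equals $1$ exactly on $J$. It is a uniform limit of polynomials. Hence $|\Phi(x)|\le\max_L|\Phi|\,v(h)^n$ for all $\Phi\in\mathcal O(X)$ and all $n$. Letting $n\to\infty$ shows that $x$ is in the hull of $L\cap h^{-1}(J)$. That set is defined by upper bounds on norms of holomorphic maps on $X$, so it is its own hull. Thus $x\in L$.

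*Over $L$, $df^\sharp$ is a coframe homotopic to $df_0$.* Put $\theta=df_0$ on $L^0$, and
$$\theta=df_0+\chi_i(h)\,(dP_i+B_ie_1\,dh)\quad\text{on }L_i^1\cup L_i^2 .$$
This is a coframe by Lemma 9.1. Over the unit disc and the $\Delta_i$, the Cauchy estimates show that $df^\sharp$ is close to $\theta$. Over the segments, the restrictions of $df^\sharp$ and $\theta$ to $\ker dh$ are close, and the second is surjective. So, if the approximation is good enough, the linear homotopy from $df^\sharp$ to $\theta$ consists of coframes.

On $L^0$ and on $L_i^1$, join $\theta$ to $df_0$ linearly; Lemma 9.1(b) allows this. On $L_i^2$ the coframe $\theta$ is the restriction of the coframe $dg_i+B_ie_1\,dh$ on $U_{2,i}$. By (8.2), the linear homotopy from this coframe to $df_0$ consists of coframes on $U_{1,i}$.

That homotopy extends over $U_{2,i}$ with the same ends. Indeed, $(U_{2,i},U_{1,i})$ retracts onto a pair of real dimension $2k$, and the space of surjections is $2k$-connected, so all obstructions vanish. The homotopies agree on $L_i^1\cap L_i^2\subset U_{1,i}$, which proves the claim.

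Now move the fillings of Lemma 9.1(c) from the fibres of $f^\flat$ into those of $f^\sharp$, treating $c\in V_i$ as a parameter. On the pieces where the value of $h$ was prescribed, keep it unchanged; there we only need the two maps to be close on level sets of $h$. The other pieces lie over the interiors of the discs, where the two maps are close on a neighbourhood. Join the pieces as before. The new fillings lie in $L\setminus K$, because the bounds on $\|z\|$ and the condition $f^\flat\in2V_i$ held with room to spare.

Theorem 3.1 gives $f\in\mathcal S$ close to $f^\sharp$ on a neighbourhood of $L$. Since $X(a)\subset L^0$ and $a$ was arbitrarily large, $f$ can be taken in any given neighbourhood of $f_0$. Moving the fillings once more gives $\delta$-fillings outside $K$ in the fibres over $V_i$ of $f$, and of every map near $f$. By Proposition 7.2, all these maps are good at every $c$. ∎

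This completes the induction of Section 7 and the proof of Theorem 2.1.

## 10. Proof of Theorem 1.1

Apply Theorem 2.1 to $X=\mathbb B_N$ with the Euclidean metric of $\mathbb C^N$. Part (i) is (A), and $f$ is onto by (B).

Let $F$ be a fibre. It is Stein, so it has the homotopy type of a $k$-dimensional complex. Its normal bundle is trivial, so it is stably parallelizable. Put $F_0=\emptyset$ and $F_n=F\cap r_n\overline{\mathbb B}_N$, where $r_n\uparrow1$ and the spheres of radius $r_n$ are transverse to $F$. By (B) and (C),
$$F\setminus F_n\text{ is }(k-1)\text{-connected and contains a copy of }E\qquad(n\ge0).\tag{10.1}$$

**The case $k=1$.** The surface $F$ is connected and orientable, with one end and infinite genus. By the classification of surfaces [R] it is diffeomorphic to $\Sigma_1$.

**The case $k\ge3$.** Here $F$ is homotopy equivalent to a wedge of $k$-spheres, so $H=H_k(F)$ is free. Fix a stable framing. It assigns to each $x\in H$ a regular homotopy class of immersed spheres with trivial normal bundle [W, Chapters 1 and 5]. The self-intersection number $\mu(x)$ lies in $\mathbb Z$ for even $k$ and in $\mathbb Z/2$ for odd $k$, and
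$$\mu(x+y)=\mu(x)+\mu(y)+x\cdot y.$$

A *hyperbolic pair* is a pair $(x,y)$ with $x\cdot y=1$ and $\mu(x)=\mu(y)=0$. Each copy of $E$ carries one. For even $k$ this is because an even unimodular form of rank $12$ is indefinite. For odd $k$ it holds for every unimodular form of rank at least $4$.

We first show that $H$ is an orthogonal sum of planes spanned by hyperbolic pairs. Suppose that finitely many such planes, with sum $H'$, have been chosen. Let $x$ be a primitive element of $H'^\perp$, carried by $F_n$. By (10.1) and duality, the sequence
$$H_k(F\setminus F_n)\to H_k(F)\to H^k(F_n)\to0\tag{10.2}$$
is exact. Some class in $H^k(F)$ takes the value $1$ on $x$, so there is a $y\in H$ with $x\cdot y=1$. After projection we may assume that $y\in H'^\perp$.

Take a hyperbolic pair $(v,w)$ in a copy of $E$ so far out that it is orthogonal to $H'$, $x$ and $y$. Put
$$y_1=y+v-\mu(y)w,\qquad x_1=x-\mu(x)y_1,$$
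using integer representatives of $\mu$ if $k$ is odd. Then $(x_1,y_1)$ is a hyperbolic pair in $H'^\perp$ whose span contains $x$. Treating in turn the projections of a sequence of generators of $H$, we obtain the decomposition. It has infinitely many summands.

For fixed $n$, the inclusion of $F_n$ factors up to homotopy through a finite subwedge. So all but finitely many of the planes map to zero in $H^k(F_n)$. By (10.2) and the Hurewicz theorem, they are represented by spheres in $F\setminus F_n$. Our basis is therefore represented by a locally finite family of framed immersed spheres in general position.

Pair off the superfluous double points. The Whitney circles form a locally finite family. Since every $F\setminus F_n$ is simply connected, they bound a locally finite family of discs. As $k\ge3$, these discs can be made embedded and disjoint, with interiors missing the spheres. After the Whitney moves, the hyperbolic pairs have disjoint neighbourhoods $T_i$ forming a locally finite family, each diffeomorphic to $S^k\times S^k$ minus an open disc.

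Replace each $T_i$ by a disc. The resulting manifold $\tilde F$ is simply connected and acyclic, hence contractible. It has one end and is simply connected at infinity. Indeed, a loop far out in $\tilde F$ can be pushed off the discs, contracted in $F\setminus F_n$ with $n$ large, and carried back by a proper map $F\to\tilde F$ that sends each $T_i$ to its disc.

By Stallings's theorem [S], a manifold of dimension at least $5$ with these properties is diffeomorphic to Euclidean space. So $F$ is the connected sum of $\mathbb R^{2k}$ with copies of $S^k\times S^k$ along an infinite locally finite family of disjoint discs. Any two such families are equivalent under a diffeomorphism of $\mathbb R^{2k}$, as one sees by sliding the discs along a locally finite family of disjoint arcs. Hence $F$ is diffeomorphic to $\Sigma_k$.

**The case $k=2$.** We use two theorems of Freedman [FQ, Chapter 10]. A closed simply connected topological $4$-manifold with even intersection form is determined by that form. A hyperbolic plane in the form of a compact simply connected spin $4$-manifold is realized by a topological connected summand $S^2\times S^2$. In particular, each copy of $E$ has such a summand.

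Given $n$, add tubes to $F_n$ to obtain a compact connected smooth domain $T$. The closure $U$ of its complement is simply connected, and $\partial T$ is connected. By [K], there is a framed link in $\partial T$, with framings compatible with the spin structure induced from $F$, on which surgery gives $S^3$. Let $\nu$ be the number of its components.

The corresponding $2$-handles embed disjointly in $U\#\nu(S^2\times S^2)$, by Norman's trick [N]. To see this, span each component by an immersed disc in $U$, and tube the disc to $S^2\times\{\mathrm{pt}\}$ in a summand of its own. The framing induced by the disc differs from the given one by an even integer, which we correct by adding local double points. Then remove all double points by tubing to parallel copies of the spheres $\{\mathrm{pt}\}\times S^2$.

These handles involve only a compact part of $U$, and outside that part $U$ already has $\nu$ topological summands $S^2\times S^2$. A connected sum does not depend on where it is formed. So the handles embed topologically in $U$ itself, and $T$ lies in a compact submanifold bounded by a locally flat $3$-sphere.

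This submanifold is a closed simply connected manifold $Y$ with even form, minus a disc. By Freedman's classification, $Y\#(-Y)$ is a connected sum of copies of $S^2\times S^2$. The complement of our submanifold has arbitrarily many such summands, so it contains $-Y$ minus a disc. Join the two pieces by a tube.

It follows that $F$ is exhausted by punctured finite connected sums of copies of $S^2\times S^2$. The region between two consecutive ones, capped off, is simply connected and has an even form of signature zero. So it is again such a sum. Since $H_2(F)$ has infinite rank, $F$ is homeomorphic to $\Sigma_2$. Theorem 1.1 is proved. ∎

## 11. Concluding remarks

Section 10 used little about the ball. If $X$ is $k$-connected, then each fibre is null-homotopic in $X$ and hence stably parallelizable, and (10.1) holds for the sublevel sets of a plurisubharmonic exhaustion. For $k=1$ it is enough that $X$ be connected. This gives the following.

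**THEOREM 11.1.** *Theorem 1.1 holds on every $k$-connected Stein manifold of dimension $N$ that has a coframe with $q=N-k$, for any Riemannian metric. For $k=1$, connectedness of the manifold suffices in place of simple connectedness.*

The fibres in Theorem 1.1 are $(k-1)$-connected. A $k$-connected Stein manifold of dimension $k$ is contractible, so one further degree would make every fibre contractible. We have not decided whether a single map with property (i) and contractible fibres exists. We can show that the density assertion fails for such maps, so in this sense the connectivity in Theorem 1.1 is optimal.

**PROPOSITION 11.2.** *The submersions $\mathbb B_N\to\mathbb C^{N-k}$ whose nonempty fibres are all contractible form a nowhere dense subset of $\mathcal S$.*

**Proof.** Let
$$g(z)=\bigl(z_{k+1}-100(z_1^2+\dots+z_k^2),\,z_{k+2},\dots,z_N\bigr).$$
Identify $\mathbb C$ with $\mathbb Ce_1$. Put $V=\{|c-2|\le1.9\}$ and $I=\partial V\cap\{|c|\le\frac14\}$. With a branch of the square root on $V$, define
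$$\sigma(c,x)=\bigl(\sqrt{-c/100}\;x,\ c(1-|x|^2),\,0,\dots,0\bigr)\quad\text{on }(V\times S^{k-1})\cup(I\times D^k).$$
Then $g(\sigma(c,x))=c$ and $|\sigma|<\frac12$. Choose a harmonic polynomial $u$ with $u<1$ on $V$, $u<0$ on $\partial V\setminus I$, and $u(2)>0$. Put $r^2=1-u(2)/4$.

Suppose that $f\in\mathcal S$ is sufficiently close to $g$ on $r\overline{\mathbb B}_N$ and has contractible fibres. Move $\sigma$ so that $f(\sigma(c,x))=c$. A submersion with contractible fibres is a Serre fibration over its image [Me]. So $\sigma$ extends to $V\times D^k$, still with $f(\sigma(c,x))=c$.

The manifold $W=f^{-1}(\mathbb C)$ is Stein of dimension $k+1$. The cycle $\sigma|_{\partial(V\times D^k)}$ bounds in $W$ and lies in the Runge open subset
$$W'=\{z\in W:\ |z|^2+\tfrac12u(f(z))<1\}.$$
By [AN], $H_{k+2}(W,W')=0$, so this cycle bounds in $W'$. Intersecting with the fibre over $2$, we see that the sphere $\sigma(2,\cdot)|_{S^{k-1}}$ bounds in $f^{-1}(2)\cap r\mathbb B_N$.

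The first $k$ coordinates map this last set into $\{|2+100(z_1^2+\dots+z_k^2)|<\frac32\}$, which is the product of a disc and an affine quadric. There the projected sphere generates the reduced homology group $\tilde H_{k-1}\cong\mathbb Z$. This is a contradiction.

Now let $f_0\in\mathcal S$ and $0<s<1$. Choose an automorphism $\phi$ of the ball such that the ellipsoid $\phi(r\overline{\mathbb B}_N)$ misses $s\overline{\mathbb B}_N$. Theorem 3.1 gives $f\in\mathcal S$ close to $f_0$ on $s\overline{\mathbb B}_N$, with $f\circ\phi$ close to $g$ on $r\overline{\mathbb B}_N$. Every map near $f$ then has a nonempty fibre that is not contractible. ∎

**QUESTION 11.1.** *Is there a holomorphic submersion $\mathbb B_N\to\mathbb C^{N-k}$ all of whose fibres are complete and contractible? In particular, is there a function on $\mathbb B_2$ each of whose level sets is a single complete disc?*

Our method gives no control of the complex structure of the fibres. It therefore leaves open Globevnik's question [G1, Question 13.2] on complete proper holomorphic embeddings of $\mathbb B_N$ into $\mathbb B_{N+1}$.

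## REFERENCES

[A1] A. Alarcón: Complete complex hypersurfaces in the ball come in foliations. J. Differential Geom. 121 (2022) 1–29

[A2] A. Alarcón: The Yang problem for complete bounded complex submanifolds: a survey. arXiv:2212.08521

[AF1] A. Alarcón and F. Forstnerič: A foliation of the ball by complete holomorphic discs. Math. Z. 296 (2020) 169–174

[AF2] A. Alarcón and F. Forstnerič: Complete nonsingular holomorphic foliations on Stein manifolds. Mediterr. J. Math. 21 (2024); arXiv:2305.06030

[AG] A. Alarcón and J. Globevnik: Complete embedded complex curves in the ball of $\mathbb C^2$ can have any topology. Anal. PDE 10 (2017) 1987–1999

[AGL] A. Alarcón, J. Globevnik and F. J. López: A construction of complete complex hypersurfaces in the ball with control on the topology. J. Reine Angew. Math. 751 (2019) 289–308

[AFr] A. Andreotti and T. Frankel: The Lefschetz theorem on hyperplane sections. Ann. of Math. 69 (1959) 713–717

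[AN] A. Andreotti and R. Narasimhan: A topological property of Runge pairs. Ann. of Math. 76 (1962) 499–509

[CK] S. Charpentier and Ł. Kosiński: Wild boundary behaviour of holomorphic functions in domains of $\mathbb C^N$. Indiana Univ. Math. J. 70 (2021); arXiv:1907.05455

[D] S. K. Donaldson: Symplectic submanifolds and almost-complex geometry. J. Differential Geom. 44 (1996) 666–705

[F] F. Forstnerič: Noncritical holomorphic functions on Stein manifolds. Acta Math. 191 (2003) 143–189

[FQ] M. H. Freedman and F. Quinn: *Topology of 4-Manifolds.* Princeton Univ. Press, 1990

[G1] J. Globevnik: A complete complex hypersurface in the ball of $\mathbb C^N$. Ann. of Math. 182 (2015) 1067–1091

[G2] J. Globevnik: Holomorphic functions unbounded on curves of finite length. Math. Ann. 364 (2016) 1343–1359

[K] S. J. Kaplan: Constructing framed 4-manifolds with given almost framed boundaries. Trans. Amer. Math. Soc. 254 (1979) 237–263

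[LM] P. Lisca and G. Matić: Tight contact structures and Seiberg–Witten invariants. Invent. Math. 129 (1997) 509–525

[Me] G. Meigniez: Submersions, fibrations and bundles. Trans. Amer. Math. Soc. 354 (2002) 3771–3787

[Mi] J. Milnor: *Singular Points of Complex Hypersurfaces.* Princeton Univ. Press, 1968

[N] R. A. Norman: Dehn's lemma for certain 4-manifolds. Invent. Math. 7 (1969) 143–147

[R] I. Richards: On the classification of noncompact surfaces. Trans. Amer. Math. Soc. 106 (1963) 259–269

[S] J. Stallings: The piecewise-linear structure of Euclidean space. Proc. Cambridge Philos. Soc. 58 (1962) 481–488

[W] C. T. C. Wall: *Surgery on Compact Manifolds.* 2nd ed., Amer. Math. Soc., 1999

[Y] P. Yang: Curvature of complex submanifolds of $\mathbb C^n$. Proc. Sympos. Pure Math. 30, part 2, 135–137. Amer. Math. Soc., 1977
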